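\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Classical freeness of a principal subspace of type $G_2^{(1)}$]
{Classical freeness and a combinatorial basis of the principal subspace of the basic $G_2^{(1)}$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 17B67, 05A19}

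\begin{abstract}
Let $W(\Lambda_0)$ be the principal subspace of the basic module for the affine Lie algebra of type $G_2^{(1)}$. We prove that $W(\Lambda_0)$ is classically free, as predicted by H.~Li and A.~Milas. Its associated graded algebra is the arc algebra of an explicit algebra of dimension $19$. We also find a basis, compatible with the PBW filtration, which is described by difference and initial conditions on all six positive roots. The character identity needed for linear independence is proved by counting homomorphisms of finite abelian $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

Principal subspaces of standard modules for affine Lie algebras were introduced by B.~Feigin and A.~Stoyanovsky ([FS]), who described their duals as spaces of symmetric functions with prescribed zeros and poles. G.~Georgiev constructed quasi-particle bases of these subspaces in type $A_\ell^{(1)}$ ([G]). M.~Butorac did the same in type $G_2^{(1)}$ and obtained a fermionic character formula ([B]). Such bases use only the simple roots, so they are not adapted to the Poincar\'e-Birkhoff-Witt (PBW) filtration, in which every root vector has degree one.

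The PBW filtration is a special case of the canonical filtration of a vertex algebra ([Li]). The associated graded algebra of a vertex algebra is a quotient of the arc algebra of its $C_2$-algebra. When the two are equal, the vertex algebra is called \emph{classically free}. J.~van Ekeren and R.~Heluani related this property to chiral homology ([EH]). Among simple affine vertex algebras it is known, for example, for $\mathfrak{sp}_{2n}$ at positive integer levels ([LS]) and for $\mathfrak{sl}_n$ at level one ([K]).

Hao Li and A.~Milas studied classical freeness of principal subspaces in [LM1]. They proved it at level one in types $A_\ell^{(1)}$ and $B_2^{(1)}$. In type $G_2^{(1)}$ they gave computational evidence for it, and left the question open ([LM1], Section 8). More recently they proved classical freeness in type $G_2^{(1)}$ at the admissible level $-5/3$, where the $C_2$-algebra is the coordinate ring of a quadric ([LM2]). In this paper we settle the level one question.

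Let $\g$ be the simple Lie algebra of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. Let
$$x,\quad y_0,\quad y_1,\quad y_2,\quad y_3,\quad w$$
be root vectors for $\alpha$, $\beta$, $\alpha+\beta$, $2\alpha+\beta$, $3\alpha+\beta$, $3\alpha+2\beta$, normalized as in \eqref{brackets}. They span a nilpotent subalgebra $\n$. The principal subspace of the basic module is
$$W=W(\Lambda_0)=U(\n\otimes\C[t,t^{-1}])\vac\subset L(\Lambda_0).$$
We show that all relations in $\gr W$ follow, by differentiation, from the seventeen relations \eqref{long} and \eqref{short} in the $C_2$-algebra. Thus $W$ is classically free (Theorem \ref{free}). We also obtain a basis of $W$ built from coefficients of the eight series
$$w(z),\quad y_3(z),\quad y_2(z),\quad y_1(z),\quad y_0(z),\quad x(z)^3,\quad x(z)^2,\quad x(z),$$
subject to difference and initial conditions (Theorem \ref{basis}). It gives the character of $W$ refined by the PBW degree (Corollary \ref{pbwchar}).

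The general plan is that of [LM1]: replace the relations by their leading terms, bound the size of the resulting arc algebra, and compare the bound with the known character. For the bound we use the functional method of [FS], which E.~Feigin applied to the PBW filtration in [F]. The comparison requires an identity between an eightfold and a fourfold $q$-series. We derive it from the case $l=3$ of an identity for abelian groups annihilated by $p^l$ (Proposition \ref{groups}). The cases $l=1$ and $l=2$ are the $A_2$ and $B_2$ identities of [LM1]. Our results are for level one only, and we do not decide whether $W(k\Lambda_0)$ is classically free for $k>1$.

\section{Affine Lie algebra of type $G_2^{(1)}$}

Fix root vectors $x\in\g_\alpha$ and $y_0\in\g_\beta$, and set
\begin{equation}\label{brackets}
y_j=\frac1{j!}(\ad x)^jy_0\quad(j=1,2,3),\qquad w=[y_0,y_3].
\end{equation}
Then $x,y_0,y_1,y_2,y_3,w$ is a basis of $\n$, the element $w$ is central in $\n$, and $[x,y_3]=0$.

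Let $\hat\g=\g\otimes\C[t,t^{-1}]\oplus\C c$ be the affine Lie algebra, with long roots of square length $2$, and write $a(n)=a\otimes t^n$. The invariant form vanishes on $\n$, so
$$[a(m),b(n)]=[a,b](m+n),\qquad a,b\in\n.$$
Let $L(\Lambda_0)$ be the basic module, with highest weight vector $\vac$. We have $a(n)\vac=0$ for $a\in\g$, $n\geq0$. The module $L(\Lambda_0)$ is integrable of level $1$ for the affine $\mathfrak{sl}_2$ attached to $\beta$, and of level $3$ for the one attached to $\alpha$. Hence
\begin{equation}\label{integrable}
y_0(-1)^2\vac=0,\qquad x(-1)^4\vac=0.
\end{equation}

\section{Principal subspace and its arc algebra}\label{arcs}

The subspace $W$ is a vertex subalgebra of $L(\Lambda_0)$. It is spanned by the vectors
\begin{equation}\label{vectors}
a_1(-n_1)\cdots a_d(-n_d)\vac,\qquad a_i\in\{x,y_0,y_1,y_2,y_3,w\},\quad n_i\geq1.
\end{equation}
The monomial in \eqref{vectors} has \emph{degree} $d$ and \emph{weight} $n_1+\dots+n_d$. Its \emph{charge} is the sum of the roots of the $a_i$. Weight and charge define gradings of $W$. In the character $\ch W$, a basis vector of weight $\Delta$ and charge $r\beta+n\alpha$ is counted by $q^\Delta u^rv^n$.

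Set $(q)_n=(1-q)\cdots(1-q^n)$. For integers $\lambda_1\geq\dots\geq\lambda_l\geq0$ we write
$$|\lambda|=\lambda_1+\dots+\lambda_l,\qquad
(q)_\lambda=(q)_{\lambda_1-\lambda_2}\cdots(q)_{\lambda_{l-1}-\lambda_l}(q)_{\lambda_l}.$$
We will use the level one case of Butorac's character formula.

\begin{tm}[{[B]}]\label{butorac}
$$\ch W=\sum_{r\geq0}\ \sum_{\lambda_1\geq\lambda_2\geq\lambda_3\geq0}
\frac{q^{\,r^2+\lambda_1^2+\lambda_2^2+\lambda_3^2-r|\lambda|}}{(q)_r\,(q)_\lambda}\,u^rv^{|\lambda|}.$$
\end{tm}

Let $W_{\leq d}$ be the span of the vectors \eqref{vectors} of degree at most $d$, and let $\gr W$ be the associated graded space. In weight $\Delta$, the $p$-th term of the canonical filtration of $W$ coincides with $W_{\leq\Delta-p}$ (see [LM1], Section 2.2). So the two filtrations have the same associated graded algebra, and
$$\gr W=\cS/J,\qquad \cS=S(\n\otimes t^{-1}\C[t^{-1}]).$$
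The ideal $J$ is homogeneous for degree, weight and charge. It is stable under the derivation $T$ given by $Ta(-n)=n\,a(-n-1)$.

We identify $a\in\n$ with $a(-1)$, so that $S(\n)\subset\cS$. For an ideal $I$ of $S(\n)$, let $[I]$ be the ideal of $\cS$ generated by all $T^nI$, $n\geq0$. The \emph{arc algebra} of $S(\n)/I$ is $\cS/[I]$. The $C_2$-algebra of $W$ is
$$R_W=S(\n)/I_W,\qquad I_W=J\cap S(\n).$$
We have $[I_W]\subset J$, and $W$ is \emph{classically free} if $[I_W]=J$.

For $b\in\cS$ set
$$b(z)=e^{zT}b=\sum_{n\geq0}b[n]z^n.$$
The map $b\mapsto b(z)$ is multiplicative, and $(Tb)(z)=\partial_zb(z)$. For $a\in\n$ we have $a[n]=a(-n-1)$.

\section{Relations and their leading terms}

\subsection{Relations}

Let $I\subset S(\n)$ be the ideal generated by
\begin{equation}\label{long}
\begin{gathered}
y_0^2,\quad y_0y_1,\quad y_1^2+2y_0y_2,\quad y_1y_2+y_0y_3,\quad y_2^2+2y_1y_3,\quad y_2y_3,\quad y_3^2,\\
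wy_0,\quad wy_1,\quad wy_2,\quad wy_3,\quad w^2,
\end{gathered}
\end{equation}
and
\begin{equation}\label{short}
x^4,\quad x^3y_1,\quad x^2y_2,\quad xy_3,\quad xw-y_1y_3.
\end{equation}

\begin{prop}\label{relations}
$I\subset I_W$.
\end{prop}

\begin{proof}
The operators $a(0)$, $a\in\n$, annihilate $\vac$ and preserve the weight and the filtration of $W$. Therefore $I_W$ is stable under the adjoint action of $\n$. By \eqref{integrable} it contains $y_0^2$ and $x^4$.

The coefficients of
$$e^{\tau\ad x}(y_0^2)=(y_0+\tau y_1+\tau^2y_2+\tau^3y_3)^2$$
are, up to scalars, the elements in the first line of \eqref{long}. Next, $(\ad y_3)(y_0^2)=-2wy_0$. Powers of $\ad x$ send $wy_0$ to nonzero multiples of $wy_1,wy_2,wy_3$, and $(\ad y_0)(wy_3)=w^2$. This gives the second line.

For $n=0,1,2$, formulas \eqref{brackets} and \eqref{integrable} give
$$0=y_0(n)\,x(-1)^4\vac=\sum_{j=n+1}^{3}(-1)^j\frac{4!}{(4-j)!}\,x(-1)^{4-j}\,y_j(n-j)\vac.$$
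The term with $j=n+1$ has greater degree than the others, so $x^{3-n}y_{n+1}\in I_W$. Finally, $(\ad y_0)(xy_3)=xw-y_1y_3$.
\end{proof}

\subsection{Leading terms}

Define a grading $\omega$ of $\cS$ by
$$\omega(a(-n))=\begin{cases}1,&a=x,\ y_1,\ y_2,\ w,\\0,&a=y_0,\ y_3.\end{cases}$$
It is preserved by $T$. In each of the four binomials in \eqref{long} and \eqref{short}, the first monomial has $\omega=2$ and the second has $\omega\leq1$. We call the first one the \emph{leading term}. A monomial relation is its own leading term. Let $I_0\subset S(\n)$ be the ideal generated by the leading terms, that is, by
\begin{equation}\label{leading}
y_j^2,\quad y_jy_{j+1},\quad wy_j,\quad w^2,\quad x^4,\quad x^3y_1,\quad x^2y_2,\quad xy_3,\quad xw.
\end{equation}

\begin{lm}\label{lower}
Every $\omega$-homogeneous element of $[I_0]$ is congruent modulo $[I]$ to a linear combination of monomials with smaller $\omega$.
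\end{lm}

\begin{proof}
Such an element is a sum of terms $g\,T^nh$, all with the same $\omega$, where $h$ is one of the monomials \eqref{leading}. Modulo $[I]$, we may replace $h$ by zero or by a multiple of a monomial with smaller $\omega$.
\end{proof}

For powers of $x$ we need the following standard fact, which goes back to H.~Levi ([Le]).

\begin{lm}\label{levi}
Let $1\leq i\leq j$ and $0\leq n<2i$. Then $(T^nx^i)\,x^j$ is a linear combination of products
$$(T^{n_0}x^{j+1})(T^{n_1}x)\cdots(T^{n_{i-1}}x).$$
\end{lm}

\begin{proof}
We work in $\C[x[0],x[1],\dots]$, modulo the ideal generated by the coefficients of $x(z)^{j+1}$. The coefficient of $z^m$ is a combination, with positive coefficients, of all monomials $x[m_1]\cdots x[m_{j+1}]$ with $\sum m_t=m$. Among them, the one whose indices differ by at most $1$ has strictly the smallest sum of squares of indices. So a monomial with $j+1$ factors from $\{x[0],x[1]\}$ is congruent to a combination of monomials with the same degree, the same sum of indices, and a larger sum of squares.

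There are finitely many monomials with given degree and sum of indices, so this process ends with monomials that have at most $j$ such factors. In degree $i+j$ these have sum of indices at least $2i$. The monomials of $(T^nx^i)x^j$ have sum of indices $n<2i$, so they lie in the ideal. The part of the ideal of degree $i+j$ is spanned by the stated products.
\end{proof}

\section{Difference and initial conditions}

\subsection{Admissible monomials}

We call the eight elements
$$w<y_3<y_2<y_1<y_0<x^3<x^2<x$$
of $S(\n)$, ordered as shown, \emph{particles}. Define a symmetric function $\gamma(b,b')$ on pairs of particles by the table
\begin{equation}\label{gamma}
\begin{array}{c|ccccc|ccc}
\gamma&w&y_3&y_2&y_1&y_0&x^3&x^2&x\\\hline
w&2&1&1&1&1&3&2&1\\
y_3&1&2&1&0&0&3&2&1\\
y_2&1&1&2&1&0&2&1&0\\
y_1&1&0&1&2&1&1&0&0\\
y_0&1&0&0&1&2&0&0&0\\\hline
x^3&3&3&2&1&0&6&4&2\\
x^2&2&2&1&0&0&4&4&2\\
x&1&1&0&0&0&2&2&2
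\end{array}
\end{equation}
Consider expressions
\begin{equation}\label{monomial}
b_1[n_1]\,b_2[n_2]\cdots b_p[n_p],\qquad p\geq0,
\end{equation}
where $b_1\leq\dots\leq b_p$ are particles. We say that \eqref{monomial} satisfies the \emph{difference conditions} if
\begin{equation}\label{DC}
n_t\geq n_{t-1}+\gamma(b_t,b_t)\qquad\text{whenever } b_{t-1}=b_t.
\end{equation}
It satisfies the \emph{initial conditions} if
\begin{equation}\label{IC}
n_t\geq\sum_{t'<t}\gamma(b_{t'},b_t)\qquad\text{whenever } t=1\text{ or } b_{t-1}<b_t.
\end{equation}
Let $\cB$ be the set of expressions that satisfy both. We call them \emph{admissible monomials}.

\subsection{Spanning set}

\begin{prop}\label{span}
The admissible monomials span $\cS/[I]$.
\end{prop}

\begin{proof}
Let $f$ be a nonzero linear functional on $\cS$ which vanishes on $[I]$ and is supported in a single weight $\Delta$. It suffices to find an admissible monomial on which $f$ does not vanish.

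For a sequence of particles $\mathbf b=(b_1,\dots,b_p)$ set
$$f_{\mathbf b}(z_1,\dots,z_p)=f\bigl(b_1(z_1)\cdots b_p(z_p)\bigr).$$
This is a polynomial, and its coefficient of $z_1^{n_1}\cdots z_p^{n_p}$ is $f(b_1[n_1]\cdots b_p[n_p])$. The set of sequences with $f_{\mathbf b}\neq0$ is nonempty. It is finite, because $p\leq\Delta$. Choose $\mathbf b$ in this set by the following rules, applied in order:
\begin{itemize}
\item[(a)] $\omega(b_1\cdots b_p)$ is as small as possible;
\item[(b)] the number of particles $x^3$ is as large as possible;
\item[(c)] the number of particles $x^2$ is as large as possible.
\end{itemize}
We may assume that $b_1\leq\dots\leq b_p$. Put $\omega_0=\omega(b_1\cdots b_p)$. By (a), $f$ vanishes on all monomials of $\cS$ with $\omega<\omega_0$. By Lemma \ref{lower},
\begin{equation}\label{kills}
f\text{ vanishes on the elements of }[I_0]\text{ with }\omega=\omega_0.
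\end{equation}

We claim that $(z_t-z_{t'})^{\gamma(b_t,b_{t'})}$ divides $f_{\mathbf b}$ for all $t\neq t'$. We have
\begin{equation}\label{derivative}
\partial_{z_t}^nf_{\mathbf b}\Big|_{z_t=z_{t'}=z}
=f\Bigl(h(z)\prod_{s\neq t,t'}b_s(z_s)\Bigr),\qquad h=(T^nb_t)\,b_{t'},
\end{equation}
and we must show that this is zero for $n<\gamma(b_t,b_{t'})$. By \eqref{kills} it is zero if $h\in[I_0]$. Up to exchanging $t$ and $t'$, there are three cases.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Neither particle is a power of $x$. If $b_t\neq b_{t'}$ and $\gamma(b_t,b_{t'})=1$, then $h=b_tb_{t'}$ is in the list \eqref{leading}. If $b_t=b_{t'}=b$, then $h=b^2$ or $h=\frac12T(b^2)$. In all these cases $h\in[I_0]$.

\item $b_t=x^i$, and $b_{t'}=a$ is not a power of $x$. Put $e=0,0,1,2,3$ for $a=w,y_3,y_2,y_1,y_0$, respectively. Then $x^{e+1}a\in I_0$ and $\gamma(x^i,a)=\max(0,i-e)$. For $n<i-e$ the element $T^nx^i$ is divisible by $x^{i-n}$, hence by $x^{e+1}$. So $h\in[I_0]$.

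\item $b_t=x^i$ and $b_{t'}=x^j$ with $i\leq j$. Here $\gamma(x^i,x^j)=2i$, and Lemma \ref{levi} applies to $h$. If $j=3$, it gives $h\in[I_0]$. If $j<3$, let $\mathbf b'$ be obtained from $\mathbf b$ by replacing $x^i$ and $x^j$ with one particle $x^{j+1}$ and $i-1$ particles $x$. By the lemma, \eqref{derivative} is a linear combination of specializations of derivatives of $f_{\mathbf b'}$. The sequences $\mathbf b$ and $\mathbf b'$ have the same $\omega$. If $j=2$, then $\mathbf b'$ has more particles $x^3$. If $j=1$, it has equally many particles $x^3$ and more particles $x^2$. By (b) and (c), $f_{\mathbf b'}=0$.
\end{enumerate}
This proves the claim. Therefore
$$f_{\mathbf b}=g\prod_{t'<t}(z_t-z_{t'})^{\gamma(b_{t'},b_t)}$$
for a nonzero polynomial $g$. The polynomial $f_{\mathbf b}$ is symmetric in the variables belonging to equal particles. So is the product, since every $\gamma(b,b)$ is even. Hence so is $g$.

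Use the lexicographic order with $z_p>\dots>z_1$, and let $z_1^{e_1}\cdots z_p^{e_p}$ be the greatest monomial of $g$. By symmetry, $e_{t-1}\leq e_t$ whenever $b_{t-1}=b_t$. The greatest monomial of $f_{\mathbf b}$ has the exponents
\begin{equation}\label{exponents}
n_t=e_t+\sum_{t'<t}\gamma(b_{t'},b_t).
\end{equation}
They satisfy \eqref{DC} and \eqref{IC}, and $f(b_1[n_1]\cdots b_p[n_p])\neq0$.
\end{proof}

\subsection{Generating function}

Let $\chi$ be the generating function of $\cB$ by weight and charge. Fix the number $N_b$ of occurrences of each particle $b$. Formula \eqref{exponents} is a bijection between the admissible sequences $(n_t)$ and the sequences $(e_t)$ of nonnegative integers which weakly increase along equal particles. The weight of $b[n]$ is $\deg b+n$, and $\deg b=\frac12\gamma(b,b)$. So these monomials have the weight generating function
$$\frac{q^{\frac12\sum_{b,b'}\gamma(b,b')N_bN_{b'}}}{\prod_b(q)_{N_b}}.$$

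Write $m=N_w$ and $m_j=N_{y_j}$, and let $s_i$ be the number of particles $x^j$ with $j\geq i$. Set
\begin{equation}\label{change}
c_1=m+m_3,\qquad c_2=c_1+m_2,\qquad c_3=c_2+m_1,\qquad r=c_3+m+m_0,
\end{equation}
and $|c|=c_1+c_2+c_3$. The charge is then $r\beta+(|c|+|s|)\alpha$. From the table \eqref{gamma} we get
\begin{equation}\label{chi}
\chi=\sum_{m,m_0,\dots,m_3\geq0}\ \sum_{s_1\geq s_2\geq s_3\geq0}
\frac{q^{\,Q+\sum_i(s_i^2+c_is_i)}\ u^rv^{|c|+|s|}}{(q)_m(q)_{m_0}(q)_{m_1}(q)_{m_2}(q)_{m_3}\,(q)_s},
\end{equation}
where
$$Q=m^2+\sum_{j=0}^3(m_j^2+mm_j)+m_0m_1+m_1m_2+m_2m_3.$$

\section{Proof of linear independence}

We prove linear independence by showing that $\chi=\ch W$.

\subsection{Counting homomorphisms}

Sums of Andrews-Gordon type are known to be related to modules over discrete valuation rings and to Hall-Littlewood functions; see [Fu] and, for $A_2$ identities, [W]. We use this relation in its most elementary form.

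Fix $l\geq1$ and a prime $p$. Set $q=1/p$ and $\cO=\Z/p^l\Z$. A finite $\cO$-module $M$ is determined up to isomorphism by its \emph{type} $\lambda=(\lambda_1\geq\dots\geq\lambda_l\geq0)$, where $|p^{i-1}M/p^iM|=p^{\lambda_i}$. We have $|M|=p^{|\lambda|}$ and, by [M], Chapter II, (1.6),
\begin{equation}\label{aut}
|\Aut M|=q^{-\sum_i\lambda_i^2}\,(q)_\lambda.
\end{equation}
For integers $0\leq c_1\leq\dots\leq c_l\leq r$ put $|c|=\sum c_i$ and
$$\begin{bmatrix}r\\c\end{bmatrix}
=\frac{(q)_r}{(q)_{c_1}(q)_{c_2-c_1}\cdots(q)_{c_l-c_{l-1}}(q)_{r-c_l}}.$$

\begin{lm}\label{count}
Let $c$ be as above, and set $\nu_i=r-c_i$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The number of submodules $N\subset\cO^r$ of type $\nu$ is
$q^{\sum_ic_i^2-r|c|}\begin{bmatrix}r\\c\end{bmatrix}$.
\item If $N$ is such a submodule, $B=\cO^r/N$, and $C$ has type $s$, then
$$\frac{|\Ext^1_\cO(C,B)|}{|\Hom(C,B)|}=q^{\sum_ic_is_i}.$$
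\end{enumerate}
\end{lm}

\begin{proof}
(i) Fix a module $N$ of type $\nu$. By duality, there are as many injections $N\to\cO^r$ as surjections $\cO^r\to N$. A homomorphism to $N$ is surjective if and only if it is surjective onto $N/pN$. Hence this number is $q^{-r|\nu|}(q)_r/(q)_{r-\nu_1}$. Divide it by $|\Aut N|$, and use $\nu_i^2-r\nu_i=c_i^2-rc_i$.

(ii) The ratio is multiplicative under direct sums in each argument. First take $C=\Z/p^i\Z$ and $B=\Z/p^j\Z$. From the resolution
$$\cO\xrightarrow{\ p^{l-i}\ }\cO\xrightarrow{\ p^i\ }\cO\longrightarrow C\longrightarrow0$$
we get $\Hom(C,B)=\ker(p^i|_B)$ and $\Ext^1_\cO(C,B)=\ker(p^{l-i}|_B)/p^iB$. So the ratio is
$$\frac{|\ker(p^{l-i}|_B)|}{|B|}=q^{\max(0,\,i+j-l)}.$$
The exponent is the number of $t\in\{1,\dots,l\}$ with $i\geq t$ and $j>l-t$.

In general, $C$ has $s_t$ cyclic summands of length at least $t$. In a suitable basis of $\cO^r$ we have $N=\bigoplus_{a=1}^rp^{j_a}\cO$ and $B=\bigoplus_{a=1}^r\Z/p^{j_a}\Z$. The condition $j_a>l-t$ says that $p^{j_a}\cO$ has length less than $t$, so it holds for exactly $r-\nu_t=c_t$ indices $a$. The total exponent is $\sum_ts_tc_t$.
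\end{proof}

In the next statement $q$ is again an indeterminate.

\begin{prop}\label{groups}
For all $l\geq1$ and $r,n\geq0$,
$$\sum_{|\lambda|=n}\frac{q^{\sum_i\lambda_i^2-rn}}{(q)_\lambda}
=\sum_{|c|+|s|=n}q^{\sum_ic_i^2-r|c|}\begin{bmatrix}r\\c\end{bmatrix}
\frac{q^{\sum_i(s_i^2+c_is_i)}}{(q)_s}.$$
Here $\lambda$ and $s$ are weakly decreasing $l$-tuples of nonnegative integers, and $0\leq c_1\leq\dots\leq c_l\leq r$.
\end{prop}

\begin{proof}
Both sides are rational functions of $q$, so it is enough to take $q=1/p$ for every prime $p$. By \eqref{aut}, the left side is
$$\sum_M\frac{|\Hom(\cO^r,M)|}{|\Aut M|},$$
summed over the isomorphism classes of $\cO$-modules of order $p^n$. Sort the homomorphisms by their kernel $N$ and by the isomorphism class $C$ of their cokernel. Put $B=\cO^r/N$, and let $E_M$ be the number of injections $B\to M$ with cokernel isomorphic to $C$.

There are $E_M|\Aut C|$ exact sequences $0\to B\to M\to C\to0$. The group $\Aut M$ acts on them with stabilizers isomorphic to $\Hom(C,B)$. Its orbits are the classes in $\Ext^1_\cO(C,B)$ whose middle term is isomorphic to $M$. This gives Riedtmann's formula ([R]), and after summing over $M$,
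$$\sum_M\frac{E_M}{|\Aut M|}=\frac{|\Ext^1_\cO(C,B)|}{|\Hom(C,B)|\,|\Aut C|}.$$
Let $N$ have type $(r-c_1,\dots,r-c_l)$ and let $C$ have type $s$. The condition $|B|\,|C|=p^n$ becomes $|c|+|s|=n$. Now sum over $N$ and $C$, using Lemma \ref{count} and \eqref{aut}.
\end{proof}

\subsection{The character identity}

\begin{prop}\label{identity}
$\chi=\ch W$.
\end{prop}

\begin{proof}
In \eqref{chi} put $a=m+m_0$ and $b=m+m_3$. By \eqref{change},
$$(b,\,m_2,\,m_1,\,a)=(c_1,\,c_2-c_1,\,c_3-c_2,\,r-c_3).$$
Expanding, we find
\begin{align*}
Q-m_0m_3&=a^2+m_1^2+m_2^2+b^2+am_1+m_1m_2+m_2b-ab\\
&=r^2-r|c|+c_1^2+c_2^2+c_3^2.
\end{align*}
We fix $r$ and $c$, hence $a$ and $b$, and sum over $m$ by the classical identity
$$\sum_{m=0}^{\min(a,b)}\frac{q^{(a-m)(b-m)}}{(q)_m(q)_{a-m}(q)_{b-m}}=\frac1{(q)_a(q)_b}.$$
(For $q=1/p$ this identity counts $a\times b$ matrices over $\mathbb F_p$ by rank.) The result is
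$$\chi=\sum_{r\geq0}\frac{q^{r^2}u^r}{(q)_r}\sum_{c,\,s}
q^{\sum_ic_i^2-r|c|}\begin{bmatrix}r\\c\end{bmatrix}
\frac{q^{\sum_i(s_i^2+c_is_i)}}{(q)_s}\,v^{|c|+|s|}.$$
By Proposition \ref{groups} with $l=3$, this is the series in Theorem \ref{butorac}.
\end{proof}

\subsection{Basis of $W(\Lambda_0)$}\label{basissect}

By Proposition \ref{relations} there are surjections
\begin{equation}\label{chain}
\cS/[I]\longrightarrow\cS/[I_W]\longrightarrow\cS/J=\gr W,
\end{equation}
which preserve weight and charge. By Proposition \ref{span}, the first space is spanned by $\cB$. By Proposition \ref{identity}, the number of elements of $\cB$ of each weight and charge equals the dimension of the corresponding component of the last space. Hence both maps in \eqref{chain} are isomorphisms, and $\cB$ gives a basis of each of the three spaces.

The operators $x(-n)$ commute with each other, so $b[n]$ is a well-defined operator on $W$ for every particle $b$. We have proved

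\begin{tm}\label{basis}
The vectors
$$b_1[n_1]\cdots b_p[n_p]\vac,\qquad b_1\leq\dots\leq b_p,$$
which satisfy the difference conditions \eqref{DC} and the initial conditions \eqref{IC} form a basis of $W(\Lambda_0)$. Those with $\sum_t\deg b_t\leq d$ form a basis of $W_{\leq d}$.
\end{tm}

\begin{cor}\label{pbwchar}
Let $\xi$ keep track of the PBW degree. The character of $\gr W(\Lambda_0)$ is the series \eqref{chi} with each summand multiplied by $\xi^{\,m+m_0+m_1+m_2+m_3+|s|}$.
\end{cor}

\section{Presentation of $\gr W(\Lambda_0)$}

\begin{tm}\label{free}
The principal subspace $W(\Lambda_0)$ of the basic $G_2^{(1)}$-module is classically free. Its $C_2$-algebra is
$$R_W=\C[x,y_0,y_1,y_2,y_3,w]/I,$$
where $I$ is generated by \eqref{long} and \eqref{short}, and $\gr W(\Lambda_0)=\cS/[I]$. The algebra $R_W$ has dimension $19$ and Hilbert series $1+6\xi+7\xi^2+4\xi^3+\xi^4$.
\end{tm}

\begin{proof}
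In Section \ref{basissect} we saw that $[I]=[I_W]=J$. The second equality is classical freeness. The subalgebra $S(\n)$ is the part of $\cS$ in which weight equals degree. Since $T$ raises the weight and preserves the degree, $[I]\cap S(\n)=I$. Hence $I_W=J\cap S(\n)=I$.

A basis of $R_W$ is given by the admissible monomials with all $n_t=0$. These are the products of distinct particles on which $\gamma$ vanishes pairwise. By \eqref{gamma} they are
$$x^i,\ x^iy_0\ \ (0\leq i\leq3),\qquad x^iy_1\ \ (0\leq i\leq2),\qquad x^iy_2,\ x^iy_0y_2\ \ (0\leq i\leq1),$$
together with $y_3$, $y_0y_3$, $y_1y_3$ and $w$. Counting them by degree gives the Hilbert series.
\end{proof}

\end{document}
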